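# Background subtraction from the action principle of teleparallel gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The torsion surface term of teleparallel gravity acts as a Gibbons-Hawking-York term when the vielbein is fixed on the boundary. The value of the action then depends on a frame that has to be prescribed. We fix only the induced metric and show that, in every dimension $D\ge4$, the action principle supplies an equation for the frame, and with it the reference term. On a strictly convex hypersurface of flat space, the Gibbons-Hawking subtraction is the least value among all admissible solutions. For every boundary metric near that of such a hypersurface or of a round thermal cavity, a solution exists and is locally unique up to a constant rotation, although a generic such metric has no flat embedding. With no term added, the action gives the entropy of stationary asymptotically flat vacuum black holes and the actions of the Taub-NUT and Taub-bolt instantons.

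## I. Introduction

The Einstein-Hilbert action needs two surface terms before it can define a partition function. The Gibbons-Hawking-York (GHY) term makes the action stationary at fixed induced metric [1,2]. A reference term, computed by embedding the boundary isometrically in flat space, makes it finite [2]. The second step is problematic, since a boundary of dimension three or more generally has no such embedding.

The teleparallel formulation of general relativity (GR) is built from the vielbein $e^A{}_\mu$ and its torsion $T^\lambda{}_{\mu\nu}=e_A{}^\lambda(\partial_\mu e^A{}_\nu-\partial_\nu e^A{}_\mu)$. Its Lagrangian is
$$T=\bar R+2\bar\nabla_\mu T^{\alpha\mu}{}_\alpha ,$$
where bars refer to the Levi-Civita connection. The Euclidean action is therefore
$$I=-\frac1{16\pi G}\int_{\mathcal M}\bar R-\frac1{8\pi G}\oint_\Sigma n_\mu T^{\alpha\mu}{}_\alpha , \tag{1}$$
with $\Sigma=\partial\mathcal M$ and volume elements understood. As in Refs. [3,4], we use the form (1) also when the frame is singular in the interior.

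Oshita and Wu [3] showed that the last term of (1) has the variation of the GHY term when the vielbein is fixed on $\Sigma$. After subtracting a flat background, they recovered the Schwarzschild entropy. Erdmenger et al. [5] confirmed in all dimensions that no further GHY term is needed.

The subtraction can be absorbed in a choice of frame or spin connection [6], and the related first-order action is finite in suitable frames [7]. However, different frames give different values [8]. Frames have been selected by switching off gravity [6], by the vanishing of an energy pseudotensor [9], and most recently by a fall-off condition on the torsion, which fixes the Schwarzschild action at infinity [4]. Each of these conditions is imposed in addition to the action principle.

In this work we fix only the induced metric, as in GR, and let the frame vary on the boundary. We prove three results.

1. Stationarity of (1) gives Einstein's equations and a determined equation for the boundary frame. The torsion surface term is the GHY term minus a reference term (Theorem 1).
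2. On a large class of flat hypersurfaces, including all strictly convex ones, the Gibbons-Hawking reference is the strict minimum among admissible solutions of this equation (Theorem 2).
3. The equation has a locally unique solution for all boundary metrics near these hypersurfaces, and near the thermal cavity $S^1\times S^{D-2}$ of any size and temperature (Theorem 3).

No symmetry of the boundary metric is assumed in Theorem 3, and the boundary is at finite distance. We then evaluate the action of black holes.

The idea of fixing a reference by extremization comes from quasilocal energy on two-surfaces [10]. The counterterm of Mann and Marolf [11], and the related mass of Ref. [12], also avoid the embedding problem. They do so by adding a term to the action or energy, whereas here the reference term is already contained in (1).

## II. The Gibbons-Hawking-York term and the boundary frame

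Let $\Sigma$ be closed and connected, of dimension $m=D-1\ge3$. It has outward normal $n^\mu$, extrinsic curvature $\bar K_{ij}$ and induced metric $h_{ij}$. The connection and scalar curvature of $h$ are $\nabla$ and $R$. Boundary indices refer to an orthonormal basis unless coordinates are displayed.

On $\Sigma$ the vielbein defines vectors in the internal space $\mathbb R^D$,
$$\theta_i^A=e^A{}_\mu\,\partial_ix^\mu,\qquad N^A=e^A{}_\mu n^\mu .$$
They satisfy $\theta_i\cdot\theta_j=h_{ij}$, $N\cdot\theta_i=0$ and $N\cdot N=1$. We call $\theta$ the boundary frame. With the orientation fixed, it determines $N$. Its derivatives define tensors $k_{ij}$ and $c_{ijl}=-c_{ilj}$ by
$$\nabla_i\theta_j=c_{ijl}\theta_l-k_{ij}N,\qquad \nabla_iN=k_{ij}\theta_j . \tag{2}$$
We also write
$$\omega_{ij}=k_{ij}-k_{ji},\qquad t_l=c_{iil}.$$
If $\theta=dX$ for a flat embedding $X$, then $c=0$ and $k$ is the extrinsic curvature of that embedding.

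The integrand of the surface term is $n^\mu e_A{}^\alpha(\bar\nabla_\mu e^A{}_\alpha-\bar\nabla_\alpha e^A{}_\mu)$. Since $e_{A\nu}\bar\nabla_\alpha e^A{}_\mu$ is antisymmetric in $\mu\nu$, the first term vanishes, and so does the part of the second with $\alpha$ normal. The remainder is
$$-\theta_i\cdot(n^\mu\bar\nabla_ie_\mu)=\bar K-\operatorname{tr}k .$$
Thus
$$I=-\frac1{16\pi G}\int_{\mathcal M}\bar R-\frac1{8\pi G}\oint\bar K+\frac{E[\theta]}{8\pi G},\qquad E[\theta]=\oint\operatorname{tr}k . \tag{3}$$
This decomposition is known in tetrad gravity [7,13]. The whole frame dependence of the action is in $E$.

We shall need the integrability conditions of (2). For two-index tensors, and for $c$, define
$$\langle a,b\rangle=\operatorname{tr}a\,\operatorname{tr}b-a_{ij}b_{ji},\qquad q(c)=t_lt_l-c_{ijl}c_{jil}.$$
From $[\nabla_i,\nabla_j]N=0$ we obtain
$$\nabla_ik_{jl}-\nabla_jk_{il}=c_{jsl}k_{is}-c_{isl}k_{js}.$$
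The trace and the cyclic sum of this equation are
$$\nabla_ik_{ji}-\nabla_j\operatorname{tr}k=c_{jsi}k_{is}+t_sk_{js}, \tag{4}$$
$$(d\omega)_{ijl}=\sum_{\rm cyc}\big(c_{jsl}k_{is}-c_{isl}k_{js}\big). \tag{5}$$
Where $k$ is diagonal with eigenvalues $k_i$, the right side of (5) is $-\sum_{\rm cyc}(k_j+k_l)c_{ijl}$. Finally, inserting (2) in the Ricci identity $R=\theta_j\cdot[\nabla_i,\nabla_j]\theta_i$ gives
$$R=\langle k,k\rangle+q(c)-2\nabla_it_i . \tag{6}$$

## III. The action principle with a free frame

Fixing $h$ leaves the local rotations $\delta\theta=\Lambda\theta$ free, where $\Lambda:\Sigma\to\mathfrak{so}(D)$. We decompose $\Lambda$ into a one-form $v$ and a two-form $\lambda$:
$$\Lambda N=v_j\theta_j,\qquad \Lambda\theta_i=\lambda_{ij}\theta_j-v_iN .$$
A general variation is $\delta\theta_i=\Lambda\theta_i+\frac12\delta h_i{}^j\theta_j$. Varying $E=\oint h^{ij}\theta_i\cdot\partial_jN$ and integrating the $\delta N$ term by parts, we find
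$$\delta E=\oint\Big(\tfrac12\lambda_{ij}\omega_{ij}-v_it_i+\tfrac12\Pi(k)^{ij}\delta h_{ij}\Big), \tag{7}$$
where $\Pi(k)=(\operatorname{tr}k)\,h-k$. The first two terms of (3) are stationary at fixed $h$ exactly when the Einstein tensor vanishes, and they do not depend on $\Lambda$. This proves the following statement.

**Theorem 1.** *The action (1) is stationary under all variations of the vielbein that preserve $h$ if and only if the vacuum Einstein equations hold and*
$$\omega_{ij}=0,\qquad t_i=0 . \tag{8}$$

We call a solution of (8) a *stationary frame*. The word refers to the action and does not imply time independence. The derivation also holds for non-null Lorentzian boundaries, with the usual changes of sign.

The system (8) has $D(D-1)/2$ equations for as many rotation angles. Every flat embedding solves it, and (3) is then the Gibbons-Hawking action including its subtraction. An embedding requires all of $c$ to vanish, while (8) requires this only of the trace.

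For a stationary frame, (4) gives $\nabla_i\Pi(k)^{ij}=0$. By (7), the response of the action to $\delta h$ is the Brown-York tensor [14] with the conserved reference tensor $\Pi(k)$ subtracted.

By (2), equation (8) can also be written as
$$\nabla^i\big(\theta^A_iN^B-\theta^B_iN^A\big)=0 .$$
For $D=4$, the self-dual and anti-self-dual parts of this current are two orthonormal triads, and both must be divergence-free. Such triads correspond to generalized Killing spinors, whose deformations on the round $S^3$ were studied in Ref. [15]. We will not use this splitting, which is special to four dimensions.

Many solutions can be written down. Let $N$ be the inclusion of the unit sphere $(S^m,\mathring g)$, and let $\rho$ be a field of positive symmetric endomorphisms. Set
$$\theta=dN\circ\rho,\qquad h=\mathring g(\rho\,\cdot,\rho\,\cdot),\qquad P=(\det\rho)\,\rho^{-1}.$$
Then $k$ is symmetric and acts as $\rho^{-1}$. In coordinates, $\sqrt h\,h^{ij}\theta_j=\sqrt{\mathring g}\,P^{ij}\partial_jN$. Taking the divergence shows that
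$$\theta\text{ is stationary}\iff\mathring\nabla_iP^{ij}=0,\qquad E=\oint_{S^m}\operatorname{tr}P . \tag{9}$$
Every positive, symmetric, divergence-free tensor on the round sphere thus yields a boundary metric with a stationary frame.

## IV. Selection of the flat reference

We now show that the action principle singles out the Gibbons-Hawking subtraction when a suitable flat embedding exists.

Call a symmetric tensor $\kappa$ *admissible* if, at each point, every three of its eigenvalues satisfy
$$\kappa_i+\kappa_j+\kappa_l>0,\qquad \kappa_i\kappa_j+\kappa_j\kappa_l+\kappa_l\kappa_i>0 .$$
This open condition holds if $\kappa\ge0$ with at most one zero eigenvalue. A stationary frame is called admissible if its $k$ is.

On symmetric matrices, $\langle\,,\rangle$ has signature $(+,-,\dots,-)$. We take positive trace as the future direction. Admissibility says that each triple $\operatorname{diag}(\kappa_i,\kappa_j,\kappa_l)$ is future timelike. Summing over triples shows that $\kappa$ itself is future timelike. Pairing a triple with the null matrix $\operatorname{diag}(0,0,1)$ gives
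$$\kappa_i+\kappa_j>0\quad(i\neq j),\qquad\text{and hence}\qquad \Pi(\kappa)>0 . \tag{10}$$

**Lemma.** *Let $\kappa$ be admissible.*

*(a) If $b$ is symmetric and $\langle\kappa,b\rangle=0$, then $\langle b,b\rangle<0$ unless $b=0$.*

*(b) Let $c_{ijl}=-c_{ilj}$ be trace-free. Suppose that $\sum_{\rm cyc}(\kappa_j+\kappa_l)c_{ijl}=0$ for distinct $i,j,l$ in an eigenbasis of $\kappa$. Then $q(c)<0$ unless $c=0$.*

*Proof.* Part (a) holds because a nonzero vector orthogonal to a timelike one is spacelike. For (b), put $C_{(ijl)}=\operatorname{diag}(c_{ijl},c_{jli},c_{lij})$. Separating repeated from distinct indices gives
$$q(c)=-\sum_{i,l}(c_{iil})^2+\sum_{i<j<l}\langle C_{(ijl)},C_{(ijl)}\rangle .$$
The hypothesis says that $C_{(ijl)}$ is orthogonal to $\operatorname{diag}(\kappa_i,\kappa_j,\kappa_l)$. So (a) applies to each term of the last sum. ∎

We consider two kinds of reference boundary. Each has an embedding $X$, metric $h_0$, frame $\theta_0=dX$, normal $N_0$ and extrinsic curvature $\kappa$.

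- **(A)** A smooth closed hypersurface of $\mathbb R^D$ with admissible $\kappa$, which is star-shaped in the sense that $p=X\cdot N_0>0$. This includes every hypersurface with positive principal curvatures.
- **(B)** The round cavity $S^1_\beta\times S^{m-1}_r\subset S^1_\beta\times\mathbb R^m$, for any $\beta$ and $r$. Its $\kappa$ is also admissible.

**Theorem 2.** *In case (A), every admissible stationary frame with metric $h_0$ satisfies*
$$E[\theta]\ge\oint\operatorname{tr}\kappa .$$
*Equality holds only if $\theta$ is a constant rotation of $\theta_0$. In case (B) the same is true among time-independent frames.*

*Proof.* By (5) and the Lemma, $q(c)\le0$. Equation (6) then gives $\langle k,k\rangle\ge R=\langle\kappa,\kappa\rangle$. The reversed Cauchy-Schwarz inequality for future timelike vectors implies
$$\langle k,\kappa\rangle\ge R, \tag{11}$$
with equality only if $k=\kappa$ and $c=0$.

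In case (A), put $\xi_i=X\cdot\partial_iX$. Then $\nabla_i\xi_j=h_{ij}-p\kappa_{ij}$ and $\nabla_ip=\kappa_{ij}\xi_j$. Multiplying (4) by $\xi_j$ and integrating, we obtain for an arbitrary frame
$$(m-1)E[\theta]=\oint p\,\langle k,\kappa\rangle+\oint\xi_j\big(c_{jsi}k_{is}+t_sk_{js}\big). \tag{12}$$
The last integral vanishes for a stationary frame. In particular $(m-1)E[\theta_0]=\oint pR$, so (11) gives the inequality.

In case (B), time independence means $k_{\tau j}=0$. Thus $\langle k,\kappa\rangle=(m-2)\operatorname{tr}k/r$, and (11) gives $\operatorname{tr}k\ge(m-1)/r=\operatorname{tr}\kappa$ pointwise.

If equality holds, $(\theta,N)$ and $(\theta_0,N_0)$ solve the same linear system (2). They therefore differ by a constant rotation. ∎

The next section needs a version of this argument that holds away from stationary frames. In case (A), take any frame with metric $h_0$ and put $b=k-\kappa$. Multiplying (6) by $p$ gives
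$$\oint p\,[\langle k,k\rangle+q(c)]=\oint pR-2\oint t_s\kappa_{sj}\xi_j .$$
We combine this with (12), using $c_{jsi}\kappa_{is}=0$, and obtain the exact identity
$$2(m-1)\big(E[\theta]-E[\theta_0]\big)=-\oint p\,\big[\langle b,b\rangle+q(c)\big]+2\oint\xi_j\big(c_{jsi}b_{is}+t_sb_{js}\big). \tag{13}$$
It is modelled on the integral formulas of Blaschke and Herglotz for the rigidity of convex surfaces [16]. The terms containing $c$ allow us to use it for frames that come from no embedding.

## V. Existence of stationary frames

**Theorem 3.** *Let $h_0$ be of type (A) or (B), and let $0<\alpha<1$. Every metric $h$ sufficiently close to $h_0$ in $C^{3,\alpha}$ has an admissible stationary frame $\theta_h$ of class $C^{2,\alpha}$. Among frames close to $\theta_0$ in that norm, it is unique up to a constant rotation. The reference term $\mathcal E(h)=E[\theta_h]$ is analytic in $h$, and*
$$\delta\mathcal E=\tfrac12\oint\Pi(k)^{ij}\,\delta h_{ij}. \tag{14}$$

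By uniqueness, $\mathcal E$ equals the background subtraction for all hypersurfaces near the reference one. Their metrics form only a nowhere dense subset of the domain of $\mathcal E$. Indeed, the curvature of a hypersurface and its first derivative at a point are polynomials in the totally symmetric tensors $\kappa_{ij}$ and $\nabla_i\kappa_{jl}$. For $m=3$ these supply 16 parameters for 21 components. For $m\ge4$ the curvature alone has more components than $\kappa$.

The proof has four steps. The system (8) is not elliptic, but the identities (5) and (6) make up for the missing derivative. We use the Schauder theory and Fredholm alternative for elliptic operators on closed manifolds [17].

**Step 1: the nonlinear map.** Parametrize the frames with metric $h$ as
$$\theta=e^\Lambda\,\theta_0\circ(h_0^{-1}h)^{1/2}.$$
Define $\mathcal F(h,\Lambda)=(F_1,F_2)$ by
$$\sqrt{h_0}\,h_0^{ij}(F_1)_j=-\sqrt h\,h^{ij}t_j,\qquad F_2=\omega .$$
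In the rest of the proof, $d^*$ and the $L^2$ product $(\,,)$ refer to $h_0$. Let $Y$ be the Banach space of pairs, consisting of a one-form and a two-form, for which $F_1$, $F_2$, $d^*F_1$ and $dF_2$ all lie in $C^{1,\alpha}$.

If $h\in C^{3,\alpha}$ and $\Lambda\in C^{2,\alpha}$, then $k$, $c$ and $R$ lie in $C^{1,\alpha}$. Equations (5) and (6) express $dF_2$ and $d^*F_1$ algebraically through these quantities and $h$. Hence $\mathcal F$ is an analytic map into $Y$.

At $(h_0,0)$, the first-order changes caused by $\Lambda=(v,\lambda)$ are
$$\dot k_{ij}=(\partial_i\Lambda)N_0\cdot\theta_{0j}=\nabla_iv_j+\kappa_{is}\lambda_{js},$$
$$\dot c_{ijl}=(\partial_i\Lambda)\theta_{0j}\cdot\theta_{0l}=\nabla_i\lambda_{jl}+\kappa_{ij}v_l-\kappa_{il}v_j . \tag{15}$$
The linearization of $\mathcal F$ in $\Lambda$ is therefore
$$L(v,\lambda)=\big(d^*\lambda-\Pi v,\ \ dv-\mathcal K\lambda\big), \tag{16}$$
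where $\Pi=\Pi(\kappa)$ and $(\mathcal K\lambda)_{ij}=(\kappa_i+\kappa_j)\lambda_{ij}$. Both $\Pi$ and $\mathcal K$ are positive by (10). The operator $L$ is formally self-adjoint, and by (7) it is the Hessian of $E$.

**Step 2: the kernel consists of the constant $\Lambda$.** Constants lie in the kernel by (15). Conversely, suppose $L\Lambda=0$. Then $\dot k$ is symmetric and $\dot c$ is trace-free.

Consider case (A). Linearizing (6) and (5) gives
$$\langle\kappa,\dot k\rangle=0,\qquad \sum_{\rm cyc}(\kappa_j+\kappa_l)\dot c_{ijl}=0 .$$
Now apply (13) to $\theta=e^{\epsilon\Lambda}\theta_0$ and take the coefficient of $\epsilon^2$. The left side contributes a multiple of $(\Lambda,L\Lambda)$, which is zero. The last integral contributes nothing, because $\dot k$ is symmetric and $\dot t=0$. We are left with
$$\oint p\,\big[\langle\dot k,\dot k\rangle+q(\dot c)\big]=0 .$$
Since $p>0$, the Lemma forces $\dot k=\dot c=0$. By (15), $\Lambda$ is constant.

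In case (B), scale to $r=1$ and put $a=m-1\ge2$. Write $v=\phi\,d\tau+w$, with $w$ tangent to $S^a$. Eliminating $\lambda=\mathcal K^{-1}dv$ leaves the Euler-Lagrange equation of
$$\oint\Big(|\partial_\tau w-d_S\phi|^2+\tfrac12|d_Sw|^2-a\,\phi^2-(a-1)|w|^2\Big),$$
where $d_S$ acts on the sphere. We expand in $e^{i\varpi\tau}$ and in harmonics on $S^a$.

- Coexact $w$ have Hodge eigenvalues $(\ell+1)(\ell+a-2)$ with $\ell\ge1$ [18]. A solution requires
$$\varpi^2+\tfrac12(\ell+1)(\ell+a-2)=a-1 .$$
- For $\phi=xY_\ell$ and $w=y\,d_SY_\ell$, put $\sigma=\ell(\ell+a-1)$ and $z=i\varpi y-x$. The mode $\ell=0$ vanishes. For $\ell\ge1$ the equations are $ax=-\sigma z$ and $(a-1)y=-i\varpi z$. A nonzero solution requires
$$\frac{\varpi^2}{a-1}+\frac\sigma a=1 .$$

Each condition forces $\varpi=0$ and $\ell=1$, whatever the value of $\beta$. The kernel has dimension $a(a+1)/2+(a+1)=D(D-1)/2$, so the constants exhaust it.

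**Step 3: the range is the orthogonal complement of the kernel.** One inclusion follows from self-adjointness. For the other, let $(F_1,F_2)\in Y$ be orthogonal to $\ker L$.

Choose $\gamma>0$ such that $1/\gamma$ is not an eigenvalue of $d^*\Pi d$ on functions, and consider
$$\mathsf Av\equiv d^*\mathcal K^{-1}dv+\gamma\,\Pi\,dd^*(\Pi v)-\Pi v=F_1+d^*\mathcal K^{-1}F_2-\gamma\,\Pi\,dd^*F_1 . \tag{17}$$
The operator $\mathsf A$ is self-adjoint. It is elliptic, because $\zeta\wedge v=0$ and $\zeta\cdot\Pi v=0$ with $\zeta\ne0$ imply $v=0$.

Applying $d^*$ to (17) shows that $\chi=d^*(\Pi v+F_1)$ obeys $\gamma\,d^*\Pi d\chi=\chi$, so $\chi=0$. Any solution of (17) thus gives a solution of $L(v,\lambda)=(F_1,F_2)$, with $\lambda=\mathcal K^{-1}(dv-F_2)$.

In particular, each $v_0\in\ker\mathsf A$ satisfies $d^*\Pi v_0=0$ and gives an element $(v_0,\lambda_0)$ of $\ker L$. Its product with the right side of (17) is $(v_0,F_1)+(\lambda_0,F_2)=0$. That right side lies in $C^{0,\alpha}$, so (17) has a solution $v\in C^{2,\alpha}$.

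It remains to check the regularity of $\lambda$. Both $d^*\lambda=F_1+\Pi v$ and $d(\mathcal K\lambda)=-dF_2$ lie in $C^{1,\alpha}$. Hence $(dd^*+\mathcal Kd^*d\mathcal K)\lambda\in C^{0,\alpha}$. This operator is also elliptic: if $\iota_\zeta\lambda=0$ and $\zeta\wedge\mathcal K\lambda=0$, then $\mathcal K\lambda=\zeta\wedge u$ for some $u$, so $\lambda\cdot\mathcal K\lambda=0$ and $\lambda=0$. Therefore $\lambda\in C^{2,\alpha}$.

**Step 4: the nonlinear solution.** Impose $\oint\Lambda=0$, using the volume element of $h_0$. Any frame near $\theta_0$ can be brought to this form by a small constant rotation.

Let $\mathsf P$ be the orthogonal projection onto $(\ker L)^\perp$. By Steps 2 and 3, the $\Lambda$-derivative of $\mathsf P\mathcal F$ is an isomorphism onto $\mathsf PY$. The analytic implicit function theorem gives a unique small $\Lambda(h)$ with $\mathsf P\mathcal F=0$. For this solution, $\mathcal F$ lies in the finite-dimensional space $\ker L$.

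Now $E$ is invariant under constant rotations. By (7), $\mathcal F$ therefore has zero pairing with every constant generator, decomposed in the frame $\theta$. At $(h_0,0)$ this pairing is the $L^2$ product on $\ker L$. It remains nondegenerate nearby, so $\mathcal F=0$.

Admissibility persists because it is an open condition, and (14) follows from (7). ∎

## VI. Spacetime free energy without subtraction

For a vacuum solution the action is
$$I=\frac1{8\pi G}\Big(E-\oint\bar K\Big).$$
We write $\mathcal V_j$ for the volume of the unit $j$-sphere.

**Static black holes.** Take
$$ds^2=f\,d\tau^2+f^{-1}dr^2+r^2d\Omega_{D-2}^2,\qquad f=1-\mu/r^{D-3},$$
with $\tau$ of period $\beta=4\pi r_H/(D-3)$. A surface of constant $r$ is of type (B), and the frame selected by Theorem 2 has
$$E_0=\beta\mathcal V_{D-2}(D-2)\sqrt f\,r^{D-3}.$$
Since $\oint\bar K=\beta\mathcal V_{D-2}\sqrt f\,\partial_r(\sqrt f\,r^{D-2})$, we find
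$$I=\frac{\beta\mathcal V_{D-2}(D-2)r^{D-3}}{8\pi G}\,\sqrt f\,\big(1-\sqrt f\big)-\frac A{4G}, \tag{18}$$
where $A$ is the horizon area. This is York's cavity action [19]. For $D=4$ and $r\to\infty$ it tends to $4\pi GM^2$.

The conflicting values in the literature come from frames that violate (8). The diagonal frame of Ref. [3] has constant $N$, so $E=0$ and a subtraction was needed. Boosting the stationary frame radially with rapidity $\eta$ gives $E=E_0\cosh\eta$, which is stationary only at $\eta=0$. Free fall in $D=4$ has $\cosh\eta=f^{-1/2}$ and leads to $3\beta M/2$. This is the threefold value found in Ref. [8] and discussed in Ref. [4].

**Stationary black holes.** Consider a time-independent vacuum metric with the standard asymptotic form [20]
$$g_{\tau\tau}=1-U,\qquad g_{ab}=\Big(1+\frac U{D-3}\Big)\delta_{ab},\qquad U=\frac\mu{r^{D-3}} .$$
We assume that $g_{\tau a}$ and all corrections are $O(r^{2-D})$, with the corresponding decay of four derivatives. The mass is $M=(D-2)\mathcal V_{D-2}\,\mu/16\pi G$. As usual, the action is $\beta$ times its value per unit time.

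After rescaling by $r$, the metric on a large cylinder differs from the unit cylinder by $O(r^{3-D})$. We apply Theorem 3 with unit period. By uniqueness the resulting frame is time-independent, so it solves (8) for every period. Analyticity covers the imaginary $g_{\tau a}$ of a rotating hole.

The terms linear in $U$ cancel in (14), since
$$\Pi^{ij}\delta h_{ij}\propto-(D-2)U+(D-3)(D-2)\frac U{D-3}=0 .$$
The remaining relative error is $O(r^{2-D})+O(U^2)$. Together with a direct expansion of $\bar K$, this gives
$$E=\beta\mathcal V_{D-2}(D-2)r^{D-3}+O(r^{-1}),$$
$$\oint\bar K=\beta\mathcal V_{D-2}\Big[(D-2)r^{D-3}-\frac\mu2\Big]+O(r^{-1}).$$
Hence $I\to\beta M/(D-2)$. The Smarr relation [20] reads
$$(D-3)M=(D-2)\Big(\frac A{4G\beta}+\Omega_H\cdot J\Big),$$
and so the entropy is
$$S=\beta(M-\Omega_H\cdot J)-I=\frac A{4G}. \tag{19}$$

**Instantons with NUT charge.** A squashed three-sphere is a boundary far from the cases above. Let its Hopf fibre and its base be scaled by $r_1$ and $r_2$ relative to the unit sphere. It has at least two admissible stationary frames.

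The first is given by (9), with $\rho=\operatorname{diag}(r_1,r_2,r_2)$. Here $P$ is divergence-free because the Hopf field is a unit Killing field. Its reference term is
$$E_1=2\pi^2(r_2^2+2r_1r_2).$$

For the second, let $\hat x:S^3\to S^2\subset\mathbb R^3$ be the Hopf map and $u$ the unit one-form along the fibres. Take
$$\theta=\big(u,\tfrac12r_2\,d\hat x\big),\qquad N=(0,\hat x).$$
Then $k=\operatorname{diag}(0,2,2)/r_2$. Since $u$ is Killing and the fibres are geodesics, $\nabla_i\theta_i=-4N/r_2$, so $t=0$. Its reference term is
$$E_2=8\pi^2r_1r_2 .$$

On the unit round sphere $E_2=8\pi^2>E_1=6\pi^2$. This agrees with Theorem 2 and shows that the uniqueness in Theorem 3 cannot be global. For $r_2>2r_1$, the second frame has the lower action of the two.

The latter case applies to large boundaries of
$$ds^2=f\,(d\tau+2\nu\cos\vartheta\,d\varphi)^2+\frac{dr^2}f+(r^2-\nu^2)\,d\Omega_2^2,\qquad f=\frac{r^2-2GMr+\nu^2}{r^2-\nu^2},$$
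with $\beta=8\pi\nu$. Here
$$E_2=8\pi\beta\,(r-GM)+O(r^{-1}),\qquad \oint\bar K=4\pi\beta\,(2r-3GM)+O(r^{-1}),$$
so $I\to\beta M/2$. Taub-NUT has $GM=\nu$ and action $4\pi\nu^2/G$. Taub-bolt has $GM=5\nu/4$ and action $5\pi\nu^2/G$. These are the values previously obtained by adding counterterms [21].

## VII. Conclusion

With only the induced metric fixed, the torsion surface term of teleparallel gravity provides both the GHY term and the reference term. This strengthens the identification made in Ref. [3], where the vielbein was fixed and the reference was subtracted separately. The frame is selected by the field equation (8), which applies at finite distance and needs no fall-off condition of the kind used in Ref. [4].

The resulting action agrees with that of Gibbons and Hawking on convex boundaries and round cavities. It extends their action to an open set of boundary metrics, for most of which background subtraction is undefined.

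Three questions remain open. We have proved existence near the boundaries (A) and (B) and for the explicit families above, but not for arbitrary metrics. We have not shown that $\theta_h$ has the least action among all admissible stationary frames when $h$ has no flat embedding. Finally, on a timelike boundary (8) becomes an evolution problem for the frame, which we have not studied.
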